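\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gr}{\mathrm{Gr}^{\mathrm{ad}}}
\newcommand{\F}{\mathcal{F}_z(\psi)}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}

\title{Reflective prolate-spheroidal operators in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each wave function in Wilson's adelic Grassmannian defines an integral operator on a half-line. Casper, Gr\"unbaum, Yakimov and Zurri\'an proved that this operator reflects a differential operator, which they found by a dimension count based on algebro-geometric growth estimates. We give a product formula for such a differential operator. Its verification uses only integration by parts and the eigenfunctions of a first order operator. The order is $d_1+d_2$, where $d_1$ and $d_2$ are the degree and codegree of the wave function.

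The original statement bounds the order by $2\min(d_1,d_2)$. Our formula attains this when $d_1=d_2\geq1$, and we show that the bound is false in general. An elementary argument proves it with the minimum replaced by the geometric mean. This implies the revised bound in the same authors' later paper.
\end{abstract}

\section{Background}

\subsection{From commuting pairs to reflecting pairs}
Landau, Pollak and Slepian \cite{SP,LP} analyzed time-band limiting by means of a differential operator that commutes with the sinc kernel. Similar operators were found for the Bessel kernel by Slepian \cite{S}, for the Airy kernel by Tracy and Widom \cite{TW}, and for deformations of the Bessel kernel by Gr\"unbaum \cite{G}. The search for an explanation led Duistermaat and Gr\"unbaum to the bispectral problem \cite{DG}. Its solutions of rank one form Wilson's adelic Grassmannian $\Gr$ \cite{W93}.

Casper and Yakimov \cite{CY} obtained commuting operators for self-adjoint bispectral functions from the growth of their Fourier algebras. Casper, Gr\"unbaum, Yakimov and Zurri\'an \cite{CGYZ1,CGYZ2} then reached all of $\Gr$ by replacing commutation with reflection. Their theorem is the subject of this paper.

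\subsection{Wave functions and the adelic Grassmannian}
We use the description of $\Gr$ from \cite{BHY}, with the signs of \cite{CGYZ1}. A wave function $\psi(x,z)\in\Gr$ satisfies $e^{xz}\psi\to1$ as $z\to\infty$, and has a presentation
\begin{equation}\label{pres}
A\,e^{-xz}=q(z)\,\psi(x,z),\qquad B\,\psi(x,z)=\wt q(z)\,e^{-xz}.
\end{equation}
Here $q,\wt q$ are nonzero polynomials and $A,B$ are differential operators in $x$ with rational coefficients. The orders $d_1$ of $A$ and $d_2$ of $B$ are the \textbf{degree} and \textbf{codegree}. The normalization at infinity gives $\deg q=d_1$ and $\deg\wt q=d_2$.

Note that $BA=(q\wt q)(-\partial_x)$. A star on an operator denotes its formal adjoint, without complex conjugation. The adjoint wave function $\psi^*$ is defined by the first of the following equations, and the second follows from $A^*B^*=(q\wt q)(\partial_x)$:
\begin{equation}\label{adj}
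B^*e^{-xw}=\wt q(-w)\,\psi^*(x,w),\qquad A^*\psi^*(x,w)=q(-w)\,e^{-xw}.
\end{equation}

The presentation is not unique. For a nonzero polynomial $g$, we may replace $(A,q)$ by $(Ag(-\partial_x),qg)$. Conversely, suppose that $q(c)=0$ but $\psi$ has no pole along $z=c$. Then $Ae^{-xc}=0$, so $A$ is right divisible by $\partial_x+c$ and this factor can be cancelled. The same applies to $B^*$ and $\wt q(-w)$ in \eqref{adj}. We call a presentation \textbf{reduced} if nothing can be cancelled.

\section{Reflected operators and points of $\Gr$}

\subsection{Reflectivity}
Fix $s,t\geq0$ such that $\psi$ and $\psi^*$ have no poles on $[s,\infty)\times[t,\infty)$. By \eqref{pres} and \eqref{adj}, the coefficients of $A$ and $B$ are then regular on $[s,\infty)$. Consider the operator on $L^2[t,\infty)$ given by
\[
(T_\psi f)(z)=\int_t^\infty K(z,w)f(w)\,dw,\qquad
K(z,w)=\int_s^\infty\psi(x,z)\psi^*(x,w)\,dx .
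\]
For a differential operator $R=R(z,\partial_z)$, write $\check R=R(-w,-\partial_w)$. On functions of two variables, $R$ acts in $z$, while $\check R$ and $\check R^*$ act in $w$.

\begin{de}[\cite{CGYZ1,CY}]
The operator $T_\psi$ \textbf{reflects} $R$ if $R\,T_\psi=T_\psi\check R$ on a dense subspace of $L^2[t,\infty)$. The \textbf{Fourier algebra} $\F$ consists of the $R$ such that $R\psi=L\psi$ for some differential operator $L(x,\partial_x)$.
\end{de}

Theorem 1 of \cite{CGYZ1} states that, for every $\psi\in\Gr$, the operator $T_\psi$ reflects a non-constant $R\in\F$ of order at most $2\min(d_1,d_2)$. The proof is sketched there. The full version is \cite[Theorem A]{CGYZ2}, where the bound is changed to
\begin{equation}\label{later}
\min\Big(2\Big\lceil\frac{d_1+d_2}2\Big\rceil,\ 2\Big\lceil\frac{d_1'+d_2'}2\Big\rceil\Big),
\end{equation}
with $d_1',d_2'$ the degree and codegree of $\psi(z,x)$. For $\psi=e^{-xz}$ both bounds equal $0$ and have to be read as $1$.

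That proof is the only one we know of. It identifies $\F$ with an algebra of differential operators on a sheaf over the spectral curve, and computes the size of a bifiltration on it. This size is compared with the number of conditions for two bilinear concomitants to vanish. Reflectivity then follows from an identity among Wilson's involutions of $\Gr$. Theorem~\ref{main} below needs none of these steps. The two order bounds are settled in Section~\ref{sec:order}.

\subsection{First theorem -- a closed formula}
Let $C_c^\infty[t,\infty)$ be the space of smooth functions of bounded support on $[t,\infty)$, with no condition at $t$.

\begin{thm}\label{main}
Let $\psi\in\Gr$ have a presentation \eqref{pres}. Let $\phi$ be a non-constant polynomial that vanishes at the integers $k$ with $-d_2\leq k<d_1$. Then the operator
\[
R=\wt q(z)\,\phi(\theta)\,q(z),\qquad\text{where}\quad\theta=(z+t)(\partial_z+s),
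\]
belongs to $\F$, and $T_\psi$ reflects it on $C_c^\infty[t,\infty)$.
\end{thm}

The order of $R$ is $\deg\phi$. If $d_1=d_2=0$, we can take $R=\theta$. Otherwise the choice $\phi(\theta)=\prod_{k=-d_2}^{d_1-1}(\theta-k)$ gives an operator of order $d_1+d_2$, namely
\begin{equation}\label{closed}
R=\wt q(z)\,(\partial_z+s)^{d_2}\,(z+t)^{d_1+d_2}\,(\partial_z+s)^{d_1}\,q(z).
\end{equation}

\subsection{Proof of Theorem \ref{main}}
The kernel attached to $e^{-xz}$ is $K_0=e^{-s(z+w)}/(z+w)$. The idea is that $K$ differs from $K_0$ by a kernel of finite rank, which $R$ annihilates.

\medskip
\emph{Step 1.} We claim that there is a polynomial $r$ such that
\begin{equation}\label{kernel}
K=K_0+\frac{r(z,w)}{q(z)\wt q(-w)}\,e^{-s(z+w)},\qquad \deg_zr<d_1,\quad\deg_wr<d_2 .
\end{equation}
For $\operatorname{Re}(z+w)>0$ we have $q(z)\wt q(-w)K=\int_s^\infty (Ae^{-xz})(B^*e^{-xw})\,dx$. Integrate by parts in two ways, moving either $B^*$ to the first factor or $A$ to the second:
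\[
q(z)\wt q(-w)K=(q\wt q)(z)\,K_0+r_1e^{-s(z+w)}=(q\wt q)(-w)\,K_0+r_2e^{-s(z+w)}.
\]
The polynomials $r_1(z,w)$ and $r_2(z,w)$ come from the boundary terms at $x=s$, so $\deg_wr_1<d_2$ and $\deg_zr_2<d_1$. Thus the equality in \eqref{kernel} holds with
\[
r=r_1+q(z)\,\frac{\wt q(z)-\wt q(-w)}{z+w}=r_2+\wt q(-w)\,\frac{q(-w)-q(z)}{z+w}.
\]
The first expression is a polynomial of degree $<d_2$ in $w$, and the second is one of degree $<d_1$ in $z$. This proves the claim.

\medskip
\emph{Step 2.} We show that
\begin{equation}\label{key}
RK=\check R^*K .
\end{equation}
Since $\check\theta=(w-t)(\partial_w-s)$, we have
\[
\check R^*=q(-w)\,\phi(\eta)\,\wt q(-w),\qquad\text{where}\quad\eta=\check\theta^*=-1-(w-t)(\partial_w+s).
\]
The operator $\theta$ has eigenvalue $j$ on $(z+t)^je^{-sz}$, and $\eta$ has eigenvalue $-1-j$ on $(w-t)^je^{-sw}$. So $\phi(\theta)$ kills $e^{-sz}$ times any polynomial in $z$ of degree $<d_1$, and $\phi(\eta)$ kills $e^{-sw}$ times any polynomial in $w$ of degree $<d_2$. By \eqref{kernel}, the function $q(z)K-q(-w)K_0$ is of the first kind and $\wt q(-w)K-\wt q(z)K_0$ is of the second. Therefore
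\[
RK=\wt q(z)q(-w)\,\phi(\theta)K_0,\qquad \check R^*K=\wt q(z)q(-w)\,\phi(\eta)K_0 .
\]
These are equal, because $\theta$ and $\eta$ commute and
\[
\theta K_0=-\frac{z+t}{z+w}\,K_0=\eta K_0 .
\]

\emph{Step 3.} The leading coefficient of $\check\theta$ vanishes at $w=t$, so integrating it by parts leaves no boundary term there. Hence, for $f\in C_c^\infty[t,\infty)$ and $z>t$,
\[
R\,T_\psi f=\int_t^\infty(RK)f\,dw=\int_t^\infty(\check R^*K)f\,dw=T_\psi\check Rf .
\]
Finally, put $\xi=(x-s)(\partial_x-t)$. Then $\theta e^{-xz}=\xi e^{-xz}$. Operators in $x$ commute with operators in $z$, so \eqref{pres} gives
\[
R\psi=\wt q(z)\,\phi(\theta)\,Ae^{-xz}=A\,\phi(\xi)\,\wt q(z)e^{-xz}=A\,\phi(\xi)\,B\,\psi .
\]
Thus $R\in\F$. \qed

\begin{rem}
(i) For a reduced presentation, \eqref{kernel} gives $|K|\leq C/(z+w)$ on $[t,\infty)^2$. So $T_\psi$ is bounded, by Hilbert's inequality.

(ii) Equation \eqref{key} is an identity of meromorphic functions, and Step 2 proves it for every complex $t$.

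(iii) Up to an additive constant, $\theta$ is the operator found for $e^{-xz}$ in \cite[Example 1]{CGYZ1}. Producing elements of $\F$ by placing an operator between the factors of a Darboux transformation is standard \cite{BHY,CY}. Products of shifted Euler operators that kill a block of monomials are familiar from differential operators on cuspidal curves \cite{BW}. A $\tau$-function formula for $K$ appears in \cite{CGYZ2}, where it serves for examples. We have not seen \eqref{closed} or Step 2 in the literature.
\end{rem}

\begin{ex}
For $\psi=\psi^*=(1+\frac1{xz})e^{-xz}$ we have $q=\wt q=z$, and
\[
K=\Big(\frac1{z+w}+\frac1{szw}\Big)e^{-s(z+w)},\qquad R=z(\partial_z+s)(z+t)^2(\partial_z+s)z .
\]
Both sides of \eqref{key} equal $2zw(z+t)(w-t)(z+w)^{-3}e^{-s(z+w)}$.
\end{ex}

\section{The order of the reflected operator}\label{sec:order}
The existence proof is complete. This section only concerns how small the order can be made.

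\subsection{The kernel as a projection}
We recall Wilson's definition of $\Gr$ \cite{W93} in local form. Let $\cO_c$ be the space of holomorphic germs at $c\in\C$. A point of $\Gr$ is a family of spaces $W_c$ of meromorphic germs, with $W_c=\cO_c$ for all but finitely many $c$. For large $N$ one requires
\[
(z-c)^N\cO_c\subseteq W_c\subseteq(z-c)^{-N}\cO_c ,
\]
the second inclusion having codimension $N$. The wave function is the function $\psi$ such that $e^{xz}\psi$ is rational, tends to $1$ as $z\to\infty$, and $\psi(x,\cdot)\in W_c$ for all $c$. Let $h$ be the product of the factors $z-c$ with $W_c\neq\cO_c$, and put
\[
V=\{g\in\C(z):e^{-sz}g\in W_c\text{ for all }c\},\qquad H=\{g\in\C(z):g(\infty)=0\}.
\]

\begin{lem}\label{proj}
{\rm(i)} The functions $v_j=e^{sz}\partial_x^j\psi(s,z)$, $j\geq0$, form a basis of $V$, and $\C(z)=V\oplus H$.

{\rm(ii)} An operator $R$ with rational coefficients satisfies \eqref{key} if and only if $\hat R=e^{sz}Re^{-sz}$ preserves both $V$ and $H$.
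\end{lem}

Part (i) is the usual uniqueness property of wave functions \cite{SW}. The proof of (ii) treats $K$ as a Cauchy kernel, a point of view that goes back to Grinevich and Orlov \cite{GO}.

\begin{proof}
(i) We have $v_j\in V$ and $v_j\sim(-z)^j$ at infinity. So the span of the $v_j$ is a complement to $H$, and has codimension $N\deg h$ in $h^{-N}\C[z]$. By the Chinese remainder theorem, $V$ has the same codimension.

(ii) For $g\in\C(z)$, define
\[
\Pi g(z)=\frac1{2\pi i}\oint e^{s(z+w)}K(z,w)\,g(-w)\,dw,
\]
the integral being over a large circle. By \eqref{kernel}, $\Pi H=0$, and $\Pi g-g\in H$ for polynomial $g$. For large $\operatorname{Re}w$, the germ of $K(\cdot,w)$ at $c$ lies in $W_c$, since it is an integral of the germs $\psi(x,\cdot)$. By analytic continuation this holds for all large $|w|$, so $\Pi g\in V$. Hence $\Pi$ is the projection onto $V$ along $H$. Integration by parts on the circle gives
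\[
(\hat R\Pi-\Pi\hat R)g=\frac1{2\pi i}\oint e^{s(z+w)}(RK-\check R^*K)\,g(-w)\,dw .
\]
Taking $g=z^j$ for $j\in\mathbb Z$, we see that \eqref{key} holds exactly when $\hat R$ commutes with $\Pi$.
\end{proof}

\subsection{Second theorem -- the geometric mean}
Let $S_c\subset\mathbb Z$ be the set of orders of vanishing of the nonzero germs in $W_c$. Put
\[
n_c=\#\{(i,j):i\notin S_c,\ j\in S_c,\ i>j\},\qquad n=\sum_cn_c .
\]

\begin{thm}\label{order}
For every $\psi\in\Gr$ we have $n\leq d_1d_2$, and $T_\psi$ reflects on $C_c^\infty[t,\infty)$ a non-constant $R\in\F$ of order at most $\max(1,2\sqrt n\,)$. In particular, if $\psi\neq e^{-xz}$, the order is at most $2\sqrt{d_1d_2}$.
\end{thm}

Like the proofs in \cite{CY,CGYZ2}, this one counts linear conditions. Here they are counted directly on Laurent coefficients.

\begin{proof}
Cancelling factors lowers $d_1$ and $d_2$, so we may take the presentation reduced. Then $q(z)\wt q(-z)$ has no zeros on $[t,\infty)$.

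\emph{Step 1.} Differentiating \eqref{pres} in $x$ and using Lemma \ref{proj}(i), we get $\wt q\,\C[z]\subseteq V\subseteq q^{-1}\C[z]$. By the Chinese remainder theorem, $S_c$ is also the set of orders at $c$ of elements of $V$. Let $\mu$ and $\wt\mu$ be the multiplicities of $c$ in $q$ and $\wt q$. Then $S_c$ contains all integers $\geq\wt\mu$ and none below $-\mu$. By the codimension condition, it omits exactly $\mu$ of the integers in $[-\mu,\wt\mu)$. Hence $n_c\leq\mu\wt\mu$, and so $n\leq d_1d_2$.

If $n_c=0$, then $S_c=\{0,1,\dots\}$ and $W_c=\cO_c$. So $n\geq1$ unless $\psi=e^{-xz}$. It also follows that $h$ divides both $q$ and $\wt q$, so $h$ has no zeros on $\pm[t,\infty)$.

\emph{Step 2.} Put $\ell=\max(1,\lfloor2\sqrt n\rfloor)$ and $m=\deg h$. Consider the operators
\[
R=\sum_{k=0}^{\ell}\frac{\alpha_k(z)}{h(z)^{\ell-k}}\,(z+t)^k(\partial_z+s)^k,\qquad \alpha_k\in\C[z],\quad\deg\alpha_k\leq\ell+m(\ell-k).
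\]
They form a space of dimension $(\ell+1)^2+m\binom{\ell+1}2$. We ask that $\hat R$ preserve $H$ and that $R$ preserve every $W_c$.

The operator $\hat R$ raises degrees at infinity by at most $\ell$. So it preserves $H$ as soon as $\hat Rz^{-1},\dots,\hat Rz^{-\ell}$ have no polynomial part. This amounts to $\binom{\ell+1}2$ conditions.

If $h(c)\neq0$, then $R$ preserves $W_c=\cO_c$. At a root $c$ of $h$, it lowers orders of vanishing by at most $\ell$. Choose germs $e_j$ of order $j$ for all $j\in\mathbb Z$, with $e_j\in W_c$ for $j\in S_c$ and $e_j=(z-c)^j$ for large $j$. Then $R$ preserves $W_c$ if the coefficient of $e_i$ in $Re_j$ vanishes whenever
\[
j\in S_c,\qquad i\notin S_c,\qquad i\geq j-\ell .
\]
Let $\nu_k$ be the number of $j\in S_c$ with $j+k\notin S_c$, so that $\sum_{k>0}\nu_k=n_c$. For $k>0$, each residue class modulo $k$, traversed upwards, enters $S_c$ once more than it leaves it. Hence $\nu_{-k}=\nu_k+k$, and the number of conditions at $c$ is
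\[
\sum_{k\geq-\ell}\nu_k\leq2n_c+\binom{\ell+1}2 .
\]
The space of solutions therefore has dimension at least
\[
(\ell+1)^2-\binom{\ell+1}2-2n=\frac{(\ell+1)^2-4n}2+\frac{\ell+1}2>1 .
\]
Choose a non-constant solution $R$.

\emph{Step 3.} By Lemma \ref{proj}(ii), $R$ satisfies \eqref{key}. Each $(z+t)^k(\partial_z+s)^k$ is a polynomial in $\theta$. So the integration by parts in Step 3 of the proof of Theorem \ref{main} applies, and $T_\psi$ reflects $R$. Moreover $R\psi(x,\cdot)$ lies in every $W_c$. Lemma \ref{proj}(i), with $x\geq s$ in place of $s$, gives $R\psi=\sum_{j\leq\ell}\beta_j(x)\partial_x^j\psi$. The $\beta_j$ are rational, as one sees by expanding at $z=\infty$. Thus $R\in\F$.
\end{proof}

\begin{rem}
Wilson \cite{W98} showed that $n$ is the index of the Calogero--Moser space containing $\psi$, and that it is unchanged when $x$ and $z$ are exchanged. So $n\leq d_1'd_2'$ as well. By the inequality of arithmetic and geometric means, Theorem \ref{order} implies the bound \eqref{later}. It also gives the bound $2\min(d_1,d_2)$ whenever $1\leq n\leq\min(d_1,d_2)^2$.
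\end{rem}

\subsection{Third theorem -- failure of the minimum}

\begin{thm}\label{counter}
Let $s,t>0$, let $\ell\geq1$ be an integer, and put $M=2\ell+2$. The function
\[
\psi(x,z)=\Big(1+\frac{\tau'(x)}{z\,\tau(x)}\Big)e^{-xz},\qquad\text{where}\quad\tau(x)=\sum_{j=0}^{\ell+1}\frac{(x-s)^{Mj}}{(Mj)!},
\]
lies in $\Gr$, with $d_1=1$ and $d_2=2(\ell+1)^2$. The operator $T_\psi$ reflects no non-constant $R\in\F$ of order at most $\ell$.
\end{thm}

For $\ell=2$ this contradicts the bound $2\min(d_1,d_2)$. For general $\ell$ the order must be at least $\sqrt{d_1d_2/2}$, so on this family Theorem \ref{order} is sharp up to a constant factor.

\begin{proof}
\emph{Step 1.} Let $I=\{Mj-1:1\leq j\leq\ell+1\}$. For a Laurent series $g$, let $\lambda(g)$ be the sum of the coefficients of $z^i$ over $i\in I\cup\{-1\}$. Then $\lambda(z^{-1}e^{(s-x)z})=\tau$ and $\lambda(e^{(s-x)z})=-\tau'$, so $\lambda(e^{sz}\psi)=0$. Thus $\psi$ is the wave function of the point of $\Gr$ given by this single condition at $0$, and
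\[
V=\{g\in z^{-1}\C[z]:\lambda(g)=0\}.
\]
We have $q=z$ and $A=-\partial_x+\tau'/\tau$. Since $A\tau=0$, we can write $(-\partial_x)^{1+\deg\tau}=BA$, which gives $\wt q=z^{\deg\tau}$. The coefficients of $A$ and $B$ are regular on $\mathbb R$, because $\tau\geq1$ there. So $s$ and $t$ satisfy our standing assumption.

\emph{Step 2.} Suppose that $T_\psi$ reflects $R$ and that $R\psi=L\psi$. We show that \eqref{key} holds. By \eqref{pres}, $qR\wt q\,e^{-xz}=BLAe^{-xz}$, which is $e^{-xz}$ times a polynomial in $z$. So $qR\wt q$ has polynomial coefficients, and those of $R$ are Laurent polynomials.

Put $\Delta=RK-\check R^*K$. Then $e^{s(z+w)}\Delta$ is a Laurent polynomial in $z$ and $w$. This is clear for the contribution of the second term in \eqref{kernel}. The contribution of $K_0$, for a term $a(z)\partial_z^k$ of $\hat R$, is $\partial_w^k\frac{a(z)-a(-w)}{z+w}$.

Let $f$ belong to the dense subspace on which $R$ is reflected. Extend $f$ and $\check Rf$ by zero to $(0,\infty)$. Then $\check R$ applied to the first extension differs from the second by a distribution supported at $t$. Pairing with $K(z,\cdot)$, which decays exponentially with all its derivatives, gives
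\[
0=R\,T_\psi f-T_\psi\check Rf=\int_t^\infty\Delta(z,w)f(w)\,dw+\sum_j\gamma_j\,\partial_w^jK(z,t)
\]
for finitely many constants $\gamma_j$. The integral is holomorphic in $z\neq0$, while $\partial_w^jK(z,t)$ has a pole of order exactly $j+1$ at $z=-t$. So all $\gamma_j$ vanish, and $\Delta=0$ by density.

\emph{Step 3.} By Lemma \ref{proj}(ii), $\hat R$ preserves $V$ and $H$. Suppose its order is at most $\ell$. Then it is a finite sum $\sum_kz^kp_k(z\partial_z)$ with $\deg p_k\leq\ell$, and $\hat Rz^j=\sum_kp_k(j)z^{j+k}$. For each $k\neq0$ we find $\ell+1$ zeros of $p_k$, so that $p_k=0$.
\begin{itemize}
\item If $k>\ell$, then $p_k$ vanishes at $-1,\dots,-\ell-1$, because $\hat RH\subseteq H$.
\item If $k<-\ell-1$, then $p_k$ vanishes at $0,\dots,\ell$, because $1,\dots,z^\ell\in V\subseteq z^{-1}\C[z]$.
\item The remaining indices $-\ell-1\leq k\leq\ell$ are distinct modulo $M$. For such $k\neq0$ and each $i\in I$, we have $z^{i-k}\in V$, and so $0=\lambda(\hat Rz^{i-k})=p_k(i-k)$.
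\end{itemize}
Hence $\hat R=p_0(z\partial_z)$. Applying it to $z^i-z^{-1}\in V$ gives $p_0(i)=p_0(-1)$ for all $i\in I$. So $R$ is constant.
\end{proof}

\begin{rem}
In these examples $n=d_2$. They violate the inequality $n\leq2\min(d_1,d_2)^2$ used in Step 2 of the sketch in \cite{CGYZ1}. In \cite[Theorem E]{CGYZ2} the corresponding inequality has the correct form $n\leq d_1d_2$.
\end{rem}

\section{The Laplace and Fourier pictures}
Assume now that $\psi^*(x,z)=\overline{\psi(\bar x,\bar z)}$, as in \cite[Theorems 2 and 3]{CGYZ1}. The truncated Laplace transform $\mathcal E_\psi f=\int_s^\infty\psi(x,z)f(x)\,dx$, $z\geq t$, then satisfies $\mathcal E_\psi\mathcal E_\psi^*=T_\psi$. So Theorems \ref{main} and \ref{order} apply to it as they stand. The truncated Fourier transform is $E_\psi f=\int_s^\infty\psi(x,-iz)f(x)\,dx$, $z\geq t$.

\begin{cor}\label{fourier}
Suppose that $\psi(x,-iz)$ has no poles on $[s,\infty)\times[t,\infty)$, and let $\phi$ be as in Theorem~\ref{main}. Then $E_\psi E_\psi^*$ commutes on $C_c^\infty[t,\infty)$ with
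\[
\wt R=\wt q(-iz)\,\phi\big((z-t)(\partial_z-is)\big)\,q(-iz).
\]
\end{cor}

\begin{proof}
For $f\in C_c^\infty[t,\infty)$, the function $E_\psi^*f$ grows at most polynomially. So $E_\psi E_\psi^*f$, as a distribution on $(t,\infty)$, is the boundary value from $\operatorname{Im}z>0$ of
\[
Uf(z)=\int_t^\infty K(-iz,iw)f(w)\,dw .
\]
Substitute $(-iz,iw,it)$ for $(z,w,t)$ in \eqref{key}. Both $R$ and $\check R$ become $\wt R$, acting in $z$ and in $w$ respectively. Integration by parts as before gives $\wt RUf=U\wt Rf$, and this identity passes to boundary values.
\end{proof}

\section{Simultaneous reflectivity}
The operators of Theorem \ref{main} and Corollary \ref{fourier} depend on $\psi$ only through $q$ and $\wt q$. Finitely many wave functions always have presentations with the same $q$ and $\wt q$, obtained by taking common multiples. So the following statement contains \cite[Theorem 4(i)]{CGYZ1}.

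\begin{cor}
Fix $s$, $t$, $q$ and $\wt q$. Each operator $R$ of Theorem \ref{main} lies in $\F$ and is reflected by $T_\psi$ for all $\psi\in\Gr$ that have a presentation with these $q,\wt q$ and satisfy the standing assumption on poles.
\end{cor}

\begin{ex}
The rational solutions of KdV obtained from the zero potential by $m\geq1$ Darboux transformations \cite{DG} have $q=\wt q=z^m$. Suppose that the wave function is real and has no poles for $x\geq s$, and that $t>0$. Then $E_\psi E_\psi^*$ commutes with the formally self-adjoint operator
\[
z^m(\partial_z-is)^m(z-t)^{2m}(\partial_z-is)^mz^m ,
\]
which does not depend on the KdV times.
\end{ex}

\section{Concluding remarks}
The existence of a reflected operator rests on one property of the kernel, the finite rank decomposition \eqref{kernel}. The local structure of a point of $\Gr$ is needed only to bring the order below $d_1+d_2$. Theorems \ref{order} and \ref{counter} show that the best constant $C$ in a general bound $C\sqrt{d_1d_2}$ lies between $1/\sqrt2$ and $2$. We have not determined its value.

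\end{document}
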